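\documentclass{amsart}
\usepackage{amssymb}


\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hd}{\mathrm{H}}
\newcommand{\Pa}{\mathrm{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unitary Dynamics and Coverings of Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Damanik, Fillman, and Vance for the time-averaged spreading of a state under the iterates of a unitary operator, in terms of the Hausdorff and packing dimensions of its spectral measure. Both bounds come from one elementary lemma: if, on average over $K$ steps, the state is found on $N$ basis vectors with probability $1-\delta$, then at most $128N$ arcs of length less than $1/K$ carry all but $2\delta$ of the spectral measure. The lemma follows from the spectral theorem and the Parseval identity. The rest of the argument uses only the Borel--Cantelli lemma and the definitions of the two dimensions.
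\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a unitary operator on a Hilbert space $\Hi$ with an orthonormal basis $(\varphi_n)_{n \in A}$, where $A$ is $\Z^d$ or $\Z_+^d$, and let $\psi$ be a unit vector. The spectral measure of $\psi$ is the Borel probability measure $\mu$ on the unit circle $\partial\D$ for which
\[
\| f(U)\psi \|^2 = \int_{\partial\D} |f|^2 \, \dd\mu
\]
whenever $f$ is a bounded Borel function. Continuity of $\mu$ forces the orbit $U^k\psi$ to spread over the basis. To quantify this, write $M_p(K)$ for the $p$th moment of the position, averaged over the first $K$ steps, and $\tilde\beta^\pm(p)$ for the associated transport exponents (see Section~\ref{s.2}). Damanik, Fillman, and Vance \cite{DFV} proved that, for every $p>0$,
\begin{equation}\label{e.main1}
M_p(K) \ge c\, K^{\alpha p/d} \quad \text{for some $c>0$ and all $K \ge 1$}
\end{equation}
as soon as $\mu$ has a non-trivial $\alpha$-continuous component, and that the upper Hausdorff and packing dimensions of $\mu$ always obey
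\begin{equation}\label{e.main2}
\tilde\beta^-(p) \ge \frac{\dim_\Hd^+(\mu)}{d}, \qquad \tilde\beta^+(p) \ge \frac{\dim_\Pa^+(\mu)}{d}.
\end{equation}
These are the main results of that paper (Proposition~3.9 and Corollaries~3.11, 3.13, and 3.24). Our purpose is to prove them, in the same generality, by a simpler argument.

Bounds of this type go back to Guarneri \cite{G1, G2} and Combes \cite{C}. For self-adjoint operators, \eqref{e.main1} is due to Last \cite{L}, and the packing bound to Guarneri and Schulz-Baldes \cite{GSB}; for stronger bounds involving generalized fractal dimensions, see \cite{BGT, T}. The proofs we know select a regular spectral component of $\psi$, show that it escapes from a ball, and then control its interference with the remainder. In \cite{DFV}, which follows \cite{L} and \cite{GSB}, the Hausdorff case rests on a Strichartz-type estimate \cite{S} and the Rogers--Taylor decomposition \cite{RT}. The packing case is treated separately, by a dyadic approximation of the evolution and the description of $\dim_\Pa^+(\mu)$ through local scaling exponents.

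We need none of these tools, and we never split $\psi$. Instead, we assume that transport is slow and construct a small set that carries $\mu$. Record the first $K$ amplitudes at each site $n$ as a vector in $\C^K$. If $N$ sites hold most of the probability, then their vectors span a subspace that is close to the unit vector $K^{-1/2}(1,z,\dots,z^{K-1})$ for $\mu$-most $z$. On Lebesgue average, however, at most a fraction $N/K$ of the squared length of this unit vector lies in the subspace. Since the vector varies on the scale $1/K$, the relevant points $z$ fill only $O(N)$ arcs of that size. Coverings of this kind are what both dimensions ask for.

The closest earlier work known to us is \cite{G3} and \cite{KLMMS}. In \cite{G3}, Guarneri studies the time-averaged density matrix, notes that its eigenvalues are those of a normalized Toeplitz matrix of $\mu$, and bounds spreading from above, in a special basis, by counting arcs. His lower bounds there are taken from the earlier proofs. In the context of low-rank approximation, Kapralov, Lawrence, Makarov, Musco, and Sheth \cite{KLMMS} show that many heavy arcs produce many large Toeplitz eigenvalues, up to logarithmic factors, using a block Gershgorin theorem. Lemma~\ref{l.cover} below is a statement in the same spirit, for tail sums and without logarithms. Its proof compares the dimension of a subspace with an integral, a device familiar from Landau's work on sampling densities \cite{La}. The passage from coverings to dimensions is standard; compare \cite{F}.

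Section~\ref{s.2} fixes notation. Section~\ref{s.3} contains the covering lemma and the complete proofs of \eqref{e.main1} and \eqref{e.main2}. Section~\ref{s.4}, which is not needed for these proofs, derives two related estimates and comments on quantum walks.

\section{Notation and Basic Definitions}\label{s.2}

Inner products are linear in the second argument, and $\lambda$ is normalized Lebesgue measure on $\partial\D$. A Borel set $S$ \emph{carries} $\mu$ if $\mu(S)=1$. For $n \in A$ and an integer $K \ge 1$, the time-averaged probability of the site $n$ is
\[
\tilde a(n,K) = \frac1K \sum_{k=0}^{K-1} |\langle \varphi_n, U^k\psi \rangle|^2 .
\]
These numbers sum to one over $n$. With $|n| = |n_1| + \dots + |n_d|$ and $p>0$, put
\[
M_p(K) = \sum_{n \in A} (|n|^p+1)\, \tilde a(n,K) \in [1,\infty].
\]
This is the quantity called $\langle |X|^p_\psi \rangle(K)$ in \cite{DFV}. The transport exponents are
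\[
\tilde\beta^-(p) = \liminf_{K\to\infty} \frac{\log M_p(K)}{p\log K}, \qquad
\tilde\beta^+(p) = \limsup_{K\to\infty} \frac{\log M_p(K)}{p\log K}.
\]
For $R \ge 1$, counting and Chebyshev's inequality give
\begin{equation}\label{e.cheb}
\#\{ n \in A : |n| \le R \} \le (3R)^d, \qquad \sum_{|n|>R} \tilde a(n,K) \le \frac{M_p(K)}{R^p}.
\end{equation}

Finally, we divide $\partial\D$ into $32K$ half-open arcs of equal length and call them \emph{$K$-cells}. The length of a $K$-cell is $\pi/(16K) < 1/(5K)$.

\section{Transport and Dimensions of Spectral Measures}\label{s.3}

We first show that slow transport yields economical coverings of $\mu$. We then insert these coverings into the definitions of Hausdorff measure and packing measure.

\subsection{A Covering Lemma}

\begin{lemma}\label{l.cover}
For every $K \ge 1$ and every finite set $F \subset A$, there is a union $E$ of at most $128\,\#F$ $K$-cells such that
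\[
\mu(\partial\D \setminus E) \le 2 \sum_{n \notin F} \tilde a(n,K).
\]
\end{lemma}

\begin{proof}
For $z \in \partial\D$ and $n \in A$, consider the vectors
\[
e(z) = K^{-1/2} \big( z^k \big)_{k=0}^{K-1}, \qquad
w_n = K^{-1/2} \big( \langle \varphi_n, U^k\psi \rangle \big)_{k=0}^{K-1}
\]
in $\C^K$. They satisfy $\|e(z)\| = 1$ and $\|w_n\|^2 = \tilde a(n,K)$. Given $v \in \C^K$, the polynomial $f(z) = \langle v, e(z) \rangle$ obeys $\langle \varphi_n, f(U)\psi \rangle = \langle v, w_n \rangle$. Hence the spectral theorem and the Parseval identity give
\begin{equation}\label{e.parseval}
\int |\langle v, e(z) \rangle|^2 \, \dd\mu(z) = \sum_{n \in A} |\langle v, w_n \rangle|^2, \qquad
\int |\langle v, e(z) \rangle|^2 \, \dd\lambda(z) = \frac{\|v\|^2}{K}.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\C^K$ onto $W = \operatorname{span}\{ w_n : n \in F \}$, and set $g(z) = \|\Pi e(z)\| \in [0,1]$. Summing the first identity in \eqref{e.parseval} over an orthonormal basis of $W^\perp$, and the second over an orthonormal basis of $W$, we find
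\begin{align}
\int (1-g^2) \, \dd\mu & = \sum_{n \in A} \|w_n - \Pi w_n\|^2 \le \sum_{n \notin F} \tilde a(n,K), \label{e.mu} \\
\int g^2 \, \dd\lambda & = \frac{\dim W}{K} \le \frac{\#F}{K}. \label{e.lambda}
\end{align}

Let $E$ be the union of those cells on which $g \ge 1/2$ throughout. Each of them contributes at least $1/(128K)$ to the integral in \eqref{e.lambda}, so there are at most $128\,\#F$ of them. Since $|z^k - \zeta^k| \le k|z-\zeta|$ on $\partial\D$, two points $z,\zeta$ of the same cell satisfy
\[
|g(z) - g(\zeta)| \le \|e(z) - e(\zeta)\| \le K|z-\zeta| < \tfrac15 .
\]
Outside $E$ we therefore have $g < 7/10$, and so $1-g^2 > 1/2$. The bound on $\mu(\partial\D \setminus E)$ now follows from \eqref{e.mu}.
\end{proof}

\begin{prop}\label{p.cover}
Let $p>0$, and let $K_1, K_2, \dots$ be times at which $M_p$ is finite. Then there are sets $E_j$, each a union of
\[
N_j \le C \big( j^2 M_p(K_j) \big)^{d/p}
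\]
arcs of length less than $1/K_j$, such that
\[
S = \bigcup_{m \ge 1} \bigcap_{j \ge m} E_j
\]
carries $\mu$. The constant $C$ depends only on $d$ and $p$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l.cover} with $K = K_j$ and $F = \{ n : |n| \le R \}$, where $R^p = 2j^2 M_p(K_j)$. By \eqref{e.cheb}, the resulting set $E_j$ consists of at most $128(3R)^d$ cells, and $\mu(\partial\D \setminus E_j) \le j^{-2}$. The Borel--Cantelli lemma gives $\mu(S)=1$.
\end{proof}

\subsection{The Hausdorff Bound}

\begin{defi}
For $\alpha \ge 0$ and $S \subseteq \partial\D$, the Hausdorff measure $h^\alpha(S)$ is the limit as $\delta \downarrow 0$ of the infimum of $\sum_i (\operatorname{diam} B_i)^\alpha$ over countable covers of $S$ by sets $B_i$ of diameter less than $\delta$. We put
\[
\dim_\Hd^+(\mu) = \inf \{ \alpha > 0 : \mu \text{ is carried by a Borel set $S$ with } h^\alpha(S) = 0 \}.
\]
\end{defi}

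Thus $\dim_\Hd^+(\mu)$ is the infimum of the Hausdorff dimensions of the sets carrying $\mu$, and it lies in $[0,1]$. The $\alpha$-continuous subspace $\Hi_{\alpha c}$ consists of the vectors annihilated by $\chi_S(U)$ for every Borel set $S$ with $h^\alpha(S)=0$. Let $P_{\alpha c}$ be the orthogonal projection onto it. If such a set $S$ carries $\mu$, then $\psi = \chi_S(U)\psi$ is orthogonal to $\Hi_{\alpha c}$. Consequently, the hypothesis of the next theorem holds whenever $P_{\alpha c}\psi \neq 0$, which is the assumption made in \cite{DFV}.

\begin{theorem}\label{t.hausdorff}
Let $0 \le \alpha \le 1$, and suppose that no Borel set $S$ with $h^\alpha(S)=0$ carries $\mu$. Then, for each $p>0$, there is $c>0$ such that
\[
M_p(K) > c\, K^{\alpha p/d} \quad \text{for all } K \ge 1.
\]
\end{theorem}

\begin{proof}
As $M_p \ge 1$, we may assume $\alpha>0$. If the conclusion fails, we can choose times $K_j$ with
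\[
\big( j^2 M_p(K_j) \big)^{d/p} K_j^{-\alpha} \le 2^{-j}.
\]
In particular, $K_j \ge 2^j$. Take $E_j$, $N_j$, and $S$ from Proposition~\ref{p.cover}. For every $m$, the arcs that make up the sets $E_j$ with $j \ge m$ cover $S$. Their diameters are less than $2^{-m}$, and the sum of the $\alpha$th powers of these diameters is at most
\[
\sum_{j \ge m} N_j K_j^{-\alpha} \le C\, 2^{1-m}.
\]
Thus $h^\alpha(S)=0$. Since $S$ carries $\mu$, this contradicts the hypothesis.
\end{proof}

\begin{coro}\label{c.hausdorff}
Let $p>0$. Then $\tilde\beta^-(p) \ge \alpha/d$ whenever $0 \le \alpha \le 1$ and $P_{\alpha c}\psi \ne 0$. Moreover,
\[
\tilde\beta^-(p) \ge \frac{\dim_\Hd^+(\mu)}{d}.
\]
\end{coro}

\begin{proof}
Theorem~\ref{t.hausdorff} applies when $P_{\alpha c}\psi \ne 0$, and also when $0 < \alpha < \dim_\Hd^+(\mu)$. Take logarithms, and note that $\tilde\beta^-(p) \ge 0$ in any case.
\end{proof}

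\subsection{The Packing Bound}

\begin{defi}
For $\alpha, \delta > 0$ and $S \subseteq \partial\D$, let $\Pk^\alpha_\delta(S)$ be the supremum of $\sum_i |I_i|^\alpha$ over countable families of disjoint closed arcs $I_i$ that are centered in $S$ and have length $|I_i| \le \delta$. The packing measure of $S$ is
\[
\Pk^\alpha(S) = \inf \Big\{ \sum_{m \ge 1} \lim_{\delta \downarrow 0} \Pk^\alpha_\delta(S_m) : S = \bigcup_{m \ge 1} S_m \Big\},
\]
and we put
\[
\dim_\Pa^+(\mu) = \inf \{ \alpha > 0 : \mu \text{ is carried by a Borel set $S$ with } \Pk^\alpha(S) = 0 \}.
\]
\end{defi}

Again, this is the infimum of the packing dimensions of the sets carrying $\mu$.

\begin{theorem}\label{t.packing}
For every $p>0$,
\[
\tilde\beta^+(p) \ge \frac{\dim_\Pa^+(\mu)}{d}.
\]
\end{theorem}

\begin{proof}
We may assume that $\tilde\beta^+(p)$ is finite. Fix $\alpha > \gamma > d\,\tilde\beta^+(p)$. Then $M_p(K) \le K^{\gamma p/d}$ for all large $K$. Since $K M_p(K)$ is non-decreasing, $M_p(K)$ is finite for every $K$. Proposition~\ref{p.cover} with $K_j = 2^j$ provides sets $E_j$ with $N_j = O(j^{2d/p}\, 2^{\gamma j})$, so that
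\[
\sum_{j \ge 1} N_j 2^{-\alpha j} < \infty.
\]

Let $S_m = \bigcap_{j \ge m} E_j$, and consider a family of disjoint closed arcs centered in $S_m$. For $j \ge m$, the members with length in $(2^{-j}, 2^{1-j}]$ have their centers in $E_j$, more than $2^{-j}$ apart along the circle. Each of the $N_j$ arcs of $E_j$ contains at most one of these centers, so there are at most $N_j$ such members. For $l \ge m$, it follows that
\[
\Pk^\alpha_{2^{-l}}(S_m) \le 2^\alpha \sum_{j > l} N_j 2^{-\alpha j},
\]
which tends to zero as $l \to \infty$. Hence the set $S = \bigcup_m S_m$, which carries $\mu$, has $\Pk^\alpha(S) = 0$. This gives $\dim_\Pa^+(\mu) \le \alpha$, and we let $\alpha$ decrease to $d\,\tilde\beta^+(p)$.
\end{proof}

This completes the proof of \eqref{e.main1} and \eqref{e.main2}.

\section{Further Consequences}\label{s.4}

\subsection{Probability of Remaining in a Ball}

On the way to \eqref{e.main1}, the paper \cite{DFV} also bounds the probability of a ball when $\mu$ is uniformly H\"older continuous. This intermediate estimate can be recovered from \eqref{e.parseval} by Gallagher's argument for the large sieve \cite{Ga}.

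\begin{prop}
For all $n$ and $K$, we have $\tilde a(n,K) \le 45 \max_I \mu(I)$, where $I$ runs over the $K$-cells. In particular, if $\mu(I) \le B|I|^\alpha$ for all arcs $I$, then
\[
\sum_{|n| \le R} \tilde a(n,K) \le 45 B\, (3R)^d K^{-\alpha} \quad \text{for all } R, K \ge 1.
\]
\end{prop}

\begin{proof}
We may assume $w_n \ne 0$. Take $v = w_n/\|w_n\|$ and $f(z) = \langle v, e(z) \rangle$. By \eqref{e.parseval}, we have $\tilde a(n,K) \le \int |f|^2 \, \dd\mu$ and $\int |f|^2 \, \dd\lambda = 1/K$. As $f$ has degree less than $K$, we also have $\int |f'|^2 \, \dd\lambda \le K$. On each cell, $|f|^2$ is at most its mean plus its total variation. By the Cauchy--Schwarz inequality,
\[
\sum_I \sup_I |f|^2 \le 32K \int |f|^2 \, \dd\lambda + 4\pi \int |f f'| \, \dd\lambda \le 32 + 4\pi < 45.
\]
This proves the first claim, and the second follows from \eqref{e.cheb}.
\end{proof}

\subsection{Generalized Fractal Dimensions}

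Lemma~\ref{l.cover} also yields a unitary version of the bound of Barbaroux, Germinet, and Tcheremchantsev \cite{BGT, T}. For $0<q<1$, let $D^+(q)$ and $D^-(q)$ be the upper and lower limits, as $K \to \infty$, of
\[
\frac{\log \sum_I \mu(I)^q}{(1-q)\log K},
\]
where the sum runs over the $K$-cells.

\begin{prop}
For $p>0$ and $q = d/(d+p)$, we have $\tilde\beta^\pm(p) \ge D^\pm(q)/d$.
\end{prop}

\begin{proof}
Let $m_1 \ge \dots \ge m_{32K}$ be the masses of the $K$-cells. The implicit constants below depend only on $d$ and $p$. Lemma~\ref{l.cover} and \eqref{e.cheb} give
\[
\sum_{i > 128(3R)^d} m_i \le 2M_p(K) R^{-p} \quad \text{for } R \ge 1.
\]
Since $\sum_i m_i = 1 \le M_p(K)$, it follows that $\sum_{i \ge L} m_i \lesssim M_p(K) L^{-p/d}$ for all $L \ge 1$. By monotonicity, $m_i \lesssim M_p(K)\, i^{-1-p/d} = M_p(K)\, i^{-1/q}$. Therefore
\[
\sum_i m_i^q \lesssim M_p(K)^q \log(32K).
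\]
Take logarithms and use $(1-q)/q = p/d$.
\end{proof}

\begin{remark}
The covering lemma holds for the evolution $e^{-itH}\psi$ of a self-adjoint operator as well. Replace $\C^K$ by $L^2(0,T)$ and $e(z)$ by the function $t \mapsto T^{-1/2}e^{-itx}$, $x \in \R$, and use intervals of length $1/(5T)$ as cells. By the Plancherel theorem, the second integral in \eqref{e.parseval}, now taken with respect to $\dd x$, equals $2\pi\|v\|^2/T$. The proof is otherwise unchanged and produces at most $40\pi\,\#F$ cells.
\end{remark}

\subsection{CMV Matrices and Quantum Walks}

In the applications described in \cite[Section~4]{DFV}, subordinacy theory \cite{MO} shows that $\mu$ has an $\alpha$-continuous component, and the general theory converts this into a transport bound. Theorem~\ref{t.hausdorff} and Corollary~\ref{c.hausdorff} supply the second step in the form in which it is used. This includes the bound for the Fibonacci quantum walk, which \cite{DFV} quotes from Damanik, Munger, and Yessen \cite{DMY}. The solution estimates of \cite{DMY} and the subordinacy result of \cite{MO} are separate inputs to that application, and we do not reprove them here.

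\end{document}
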